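\documentclass[preprint,number,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\begin{frontmatter}

\title{Spinor norm for skew-hermitian forms with congruence conditions and over arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spinor norms of the isometries of a quaternionic skew-hermitian space that are congruent to the identity, on one lattice, modulo another. The formula holds for lattices over the maximal order and for every non-archimedean local field, including those of characteristic 2. For arbitrary orders these spinor norms need not form a group, but for stabilizers over $p$-adic fields we obtain them by linear algebra.
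\end{abstract}

\begin{keyword}
Skew-hermitian forms \sep spinor norm \sep congruence conditions \sep quaternion orders.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider a skew-hermitian space over a quaternion algebra whose center is a number field. An integral structure on it, such as a lattice, a coset of a lattice, or a lattice with a level structure, has a compact open stabilizer at each finite place. The spinor genera in its genus are counted by a quotient of the idele class group, and this quotient is known once the spinor norms of the local stabilizers are known \cite[\S 2]{AC03}. When strong approximation applies, its order is the class number. The question of which spinor genera represent a given lattice, possibly subject to a congruence, leads in the same way to the spinor norms of certain local sets of isometries. These sets are not groups in general.

At a place where the algebra splits, one is dealing with quadratic forms. Stabilizers of lattices were treated by Kneser \cite{K} and Beli \cite{Be1}, representations by Hsia, Shao and Xu \cite{HSX} and Beli \cite{Be2}, and discriminant kernels over $\Z_p$ by Miranda and Morrison \cite{MM}. At a place where the algebra ramifies, stabilizers of lattices over the maximal order were treated by B\"oge \cite{Bo} in the non-dyadic case, and by Arenas-Carmona \cite{AC04,AC10} for most dyadic lattices. With the help of a computer search, Arenas-Carmona and Quiroz \cite[Theorem 1]{AQ} finished the table over $\Q_2$. Besides the restriction on the base field, their theorem leaves out three situations:

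\medskip
\noindent\textbf{Case I:} congruence conditions, either on a stabilizer or on a representation.\\
\textbf{Case II:} local fields of characteristic 2.\\
\textbf{Case III:} lattices over non-maximal orders.
\medskip

\noindent We settle Cases I and II by a single formula. In Case III we obtain an algorithm for stabilizers, but not a closed formula.

Throughout, $k$ is a non-archimedean local field with ring of integers $\OO_k$ and uniformizer $\pi$. Let $D$ be the quaternion division algebra over $k$, with involution $a\mapsto\bar a$, reduced norm $N$, maximal order $\OO_D$ and maximal ideal $\PP=\varpi\OO_D$. Its valuation $\nu$ is normalized by $\nu(\varpi)=1$, so that $\nu(\pi)=2$. Let $V$ be a left $D$-space of dimension $n$ with a non-degenerate skew-hermitian form $h$, linear in the first variable, and with a map $q:V\to D/k$ such that
$$q(\la x)=\la q(x)\bar\la,\qquad q(x+y)=q(x)+q(y)+h(x,y),$$
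and $\s-\bar\s=h(x,x)$ for every $\s$ in the coset $q(x)$. If $2\neq0$ in $k$, then $q(x)=\frac12h(x,x)+k$ carries no new information. In characteristic 2 it is a quadratic quaternion form as in \cite{SH}. Let $\U$ be the group of isometries of $(V,h,q)$ and $\theta:\U\to k^*/k^{*2}$ the spinor norm. The \emph{spinor image} of a subset of $\U$ is the union of the square classes $\theta(\phi)$ of its elements.

Unless stated otherwise, a lattice is a finitely generated $\OO_D$-submodule of $V$. It is \emph{full} if it spans $V$. For a lattice $\La$ and a full lattice $M$, put
$$\U(\La,M)=\{\phi\in\U\;:\;\phi x\equiv x \pmod M\text{ for all }x\in\La\},$$
and let $H(\La,M)$ be its spinor image. Thus $H(M,M)$ is the group studied in \cite{AQ}. The pair $(\La,\PP^f\La)$ gives a principal congruence subgroup, and $(M+\OO_Dv,M)$ gives the stabilizer of the coset $v+M$. If $\La$ and $M$ lie in a lattice $\La'$, we get the representations of $\La$ by $\La'$ that are congruent to the inclusion modulo $M$.

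Put $G_0=\OO_k^*k^{*2}$, $G_\infty=k^{*2}$, and $G_c=(1+\pi^{\lceil c\rceil}\OO_k)k^{*2}$ for real $c>0$. For $x\in V$, choose $\tau\in q(x)$ of largest valuation and put $\eta(x)=\nu(\tau)$. If $\tau\ne0$, put
$$E_x=k(\tau),\qquad \ell(x)=\nu\big(h(x,x)\big)-\eta(x).$$
Table \ref{tab} attaches groups $H_m(x)$, for $m\geq0$, to the line $Dx$.

\begin{table}[h]
$$\begin{array}{lll}
\eta(x)&m&H_m(x)\\ \hline
\infty&\text{any}&k^{*2}\\
\text{finite}&m=0&N(E_x^*)\\
\text{finite}&0<m\leq\ell(x)\quad&G_m\cap N(E_x^*)\\
\text{finite}\quad&m>\ell(x)&G_{(m+\ell(x))/2}
\end{array}$$
\caption{The contribution of a line.}\label{tab}
\end{table}

Given a basis $e_1,\dots,e_n$ of a full lattice, write $h_{ij}=h(e_i,e_j)$ and $\eta_i=\eta(e_i)$. We call it a \emph{Jordan basis} if $(h_{ij})$ is block diagonal with blocks of size 1 or 2, and $\nu(h_{ij})<\nu(h_{ii}),\nu(h_{jj})$ in each block $\{i,j\}$ of size 2. One finds such a basis by repeatedly splitting off an entry of least valuation, on the diagonal if possible.

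A full lattice $L$ is \emph{$t$-even} if $\eta(x)\geq t$ for all $x\in L$. For a Jordan basis of such a lattice, put
$$m_i=\eta_i-t,\qquad \delta=\min_{i\neq j}\ \min\{\nu(h_{ij})-t,\ m_i+m_j\},$$
with $\delta=\infty$ if $n=1$, and
\begin{equation}\label{F}
F(L,t)=\begin{cases}k^*&\text{if $t$ is odd and $\nu(h_{ij})=t$ for some $i\neq j$,}\\
G_{\delta/2}\prod_{i}H_{m_i}(e_i)&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $k$ be any non-archimedean local field, $M$ a full lattice, and $\La$ a lattice of any rank. For $t\in\Z$ put
$$L_t=\{x\in M\;:\;h(\La,x)\subset\PP^t,\ \eta(x)\geq t\}.$$
If some $L_t$ is not closed under addition, then $H(\La,M)=k^*$. Otherwise each $L_t$ is a $t$-even lattice and
$$H(\La,M)=\prod_{t}F(L_t,t).$$
In particular, $H(\La,M)$ is a group. It has one of the forms $k^*$, $N(E^*)$, $G_j$ or $G_j\cap N(E^*)$, with $E/k$ quadratic.
\end{theorem}

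Remark \ref{range} explains how to find the lattices $L_t$ and which values of $t$ are needed. The proof goes through the following reductions:
$$\U(\La,M)\ \xrightarrow{\text{Thm.\ \ref{fact}}}\ \text{even lattices}\ \xrightarrow{\text{Cor.\ \ref{gen}}}\ \text{types (A), (B)}\ \xrightarrow{\text{Prop.\ \ref{even}}}\ F(L_t,t).$$
The first of them describes the set $\U(\La,M)$ itself. For a $t$-even lattice $L$, put $L^{(t)}=\{x\in V:h(x,L)\subset\PP^t\}$. The set $\Gamma(L,t)=\U(L^{(t)},L)$ is a group, as we see in \S\ref{secgen}.

\begin{theorem}\label{fact}
Assume that every $L_t$ is a lattice, and put $\Gamma_t=\Gamma(L_t,t)$. Then
$$\U(\La,M)=\bigcup_{a\leq b}\Gamma_a\Gamma_{a+1}\cdots\Gamma_b.$$
\end{theorem}

For a principal congruence subgroup, the product in Theorem \ref{main} can be evaluated once and for all. The table in \cite{AQ} is the case $k=\Q_2$, $f=0$ of the next result.

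\begin{theorem}\label{level}
Let $e_1,\dots,e_n$ be a Jordan basis of a full lattice $\La$, let $s_i$ be the least valuation of an entry in the block containing $i$, and let $f\geq0$. Put
$$p_i=\min\{s_i-f,\eta_i\},\qquad w_{ij}=\min\big\{s_i-f,\ s_j-f,\ \lfloor (p_i+p_j)/2\rfloor\big\},$$
$$\delta_f=\min_{i\neq j}\ \min\{\nu(h_{ij})-w_{ij},\ \eta_i+\eta_j-2w_{ij}\}.$$
If $f=0$ and $s_i$ is odd for some block of size 2, then $H(\La,\La)=k^*$. In every other case
$$H(\La,\PP^f\La)=G_{\delta_f/2}\prod_iH_{\eta_i-p_i}(e_i).$$
\end{theorem}

The definition of $\U(\La,M)$ also makes sense for $\OO_k$-lattices, and hence for lattices over any order of $D$. Theorem \ref{main} fails there: we show in \S\ref{ex} that $H(\La,M)$ need not be a group, and that $H(\La,\La)$ can be almost any group between $k^{*2}$ and $k^*$. Stabilizers can still be handled. We state the dyadic case and refer to Remark \ref{odd} for the others.

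\begin{theorem}\label{orders}
Let $[k:\Q_2]=d$ be finite. Let $\Gamma$ be the intersection of finitely many groups $\U(\La_i,M_i)$, where $M_i\subset\La_i$ are arbitrary full $\OO_k$-lattices in $V$. The algorithm in \S\ref{alg} produces fewer than $4n^3d\,(\nu(4)+1)$ elements of $\Gamma$ whose spinor norms generate $\theta(\Gamma)$. It only requires solving linear equations and decomposing one finite algebra, together with the forms attached to its involution.
\end{theorem}

Several ideas are borrowed. Sublattices cut out by a bound on the form, and the principle that the spinor image is everything when such a set is not a lattice, come from the quadratic theory; see \cite{HSX} and \cite[\S 1]{Be2}. The isometries in \S\ref{secgen} are written in the parametrization of G.~E.~Wall \cite{W}. In \S\ref{alg}, the passage to a semisimple quotient follows Brooksbank and Wilson \cite{BW}, the lifting is the successive approximation of C.~T.~C.~Wall \cite{W2}, and the auxiliary rings resemble those of Gan and Yu \cite{GY}.

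\section{Arithmetic of $D$ and its quadratic subfields}

The residue field of $D$ is the quadratic extension of that of $k$. Both the involution and conjugation by $\varpi$ induce its non-trivial automorphism \cite[Ch.\ II]{V}. Consequently
\begin{equation}\label{sq}
\epsilon\tau\bar\epsilon\equiv\epsilon^2\tau\pmod{\PP\tau}\qquad\text{for }\epsilon\in\OO_D^*\text{ and }\nu(\tau)\text{ odd}.
\end{equation}
We have $N(D^*)=k^*$ and $N(\OO_D^*)=\OO_k^*$. Moreover,
\begin{equation}\label{norms}
N(1+\PP^j)\,k^{*2}=G_{j/2}\qquad(j\geq1).
\end{equation}
One inclusion holds because $N(1+\PP^j)\subset1+(\PP^j\cap k)$. The other is obtained by taking norms from an unramified quadratic subfield.

\begin{lemma}\label{line}
Let $x\in V$ with $\eta(x)$ finite, and write $E=E_x$, $\ell=\ell(x)$.
\begin{enumerate}
\item If $\eta(x)$ is even, then $E/k$ is unramified, $\ell=0$, and $H_m(x)=G_{m/2}$ for all $m\geq 0$.
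\item If $\eta(x)$ is odd, then $E/k$ is totally ramified, $0\leq\ell\leq\nu(2)$, and $G_jN(E^*)=k^*$ for all integers $0\leq j\leq\ell$.
\item $H_m(x)$ is the union of $k^{*2}$ and the classes $N(\s)k^{*2}$ with $\s\in q(x)$ and $\nu(\s)\leq\eta(x)-m$. In particular, it decreases as $m$ grows.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of $\tau$ gives $\nu(a+b\tau)=\min\{\nu(a),\nu(b\tau)\}$ for $a,b\in k$. If $\eta(x)$ is even, some $k$-multiple of $\tau$ is a unit whose residue is not in the residue field of $k$. Then $E$ is unramified and $\ell=0$. If $\eta(x)$ is odd, some $k$-multiple of $\tau$ is a uniformizer of $E$, and $\ell=\nu(\bar\tau/\tau-1)$ is the ramification break, or $\infty$ if $E/k$ is inseparable. The bound $\ell\le\nu(2)$ follows by comparing parities in $\tau-\bar\tau=2\tau-(\tau+\bar\tau)$.

Up to factors in $k^*$, the elements $\s$ in (3), together with 1, form the group $E^*$ if $m=0$, and the group $E\cap(1+\PP^m)$ if $m>0$. Suppose that $E$ is separable. By \cite[Ch.\ V, \S\S 2--3]{S}, the norms from the latter group form $(1+\pi^m\OO_k)\cap N(E^*)$ if $m\leq\ell$, and $1+\pi^{\lceil(m+\ell)/2\rceil}\OO_k$ if $m>\ell$. By the same reference, $N(E^*)$ has index 2, equals $G_0$ if $E$ is unramified, and does not contain $G_\ell$ if $E$ is ramified. This proves the remaining assertions. If $E$ is inseparable, they hold because $N$ is the squaring map, an isomorphism of $E$ onto $k$.
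\end{proof}

\section{Generators of $\Gamma(L,t)$ and their spinor norm}\label{secgen}

Let $\bu=(u_i)$ be a column of one or two vectors of $V$, possibly dependent. Let $\Omega=(\omega_{ij})$ be an invertible matrix over $D$ with
\begin{equation}\label{wall}
\omega_{ii}\in q(u_i),\qquad \omega_{ij}-\overline{\omega_{ji}}=h(u_i,u_j).
\end{equation}
We define
$$(\bu;\Omega)(x)=x-\sum_{i,j}h(x,u_i)\,(\Omega^{-1})_{ij}\,u_j.$$
Replacing $(\bu,\Omega)$ by $(P\bu,P\Omega\bar P^{\,\mathrm t})$, with $P$ invertible, preserves (\ref{wall}) and does not change the map.

For a single vector we get the simple rotation $(s;\s)$ of \cite{AC04}, an isometry of spinor norm $N(\s)k^{*2}$ \cite{SH}. This value is correct in every characteristic. Indeed, square classes of $k$ remain distinct in the function field of the conic of $D$. Over that field $q$ becomes a quadratic form, and the Wall form of $(s;\s)$, for $s\neq0$, is binary of determinant $N(\s)$. The spinor norm of an isometry is the determinant of its Wall form \cite{W,Ha}.

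\begin{lemma}\label{two}
The map $(\bu;\Omega)$ is an isometry, and its spinor norm is the class of the reduced norm of $\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega$ have size 2. Some row vector $\xi$ has $\xi\Omega\bar\xi^{\,\mathrm t}\neq0$. Otherwise the diagonal would vanish and $\omega_{12}\bar\mu+\mu\omega_{21}=0$ for all $\mu\in D$, so that the involution would be an inner automorphism. Hence a suitable $P$ makes $\omega_{21}=0$, and this changes the reduced norm by a square. Now $\omega_{12}=h(u_1,u_2)$, and substitution gives $(\bu;\Omega)=(u_2;\omega_{22})\circ(u_1;\omega_{11})$.
\end{proof}

For two vectors $u,u'$, the matrices that satisfy (\ref{wall}) and have $\omega_{12}\neq0$ are
\begin{equation}\label{Om}
\Omega=\begin{pmatrix}\s&\la^{-1}\\ \bar\la^{-1}+h(u',u)&\s'\end{pmatrix},\qquad \s\in q(u),\ \s'\in q(u'),\ \la\in D^*.
\end{equation}
Put
\begin{equation}\label{z}
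z=h(u',u)\bar\la-\s'\la\s\bar\la.
\end{equation}
Subtracting $\s'\la$ times the first row from the second leaves $\big((1+z)\bar\la^{-1},0\big)$. So $\Omega$ is invertible when $z\neq-1$, and then
$$\theta[(u,u';\Omega)]=N(1+z)k^{*2}.$$

Now let $L$ be $t$-even. For $x,y\in L$ we have $\OO_Dh(x,y)\subset k+\PP^t$. Since $\PP^{t-1}\not\subset k+\PP^t$, it follows that $h(L,L)\subset\PP^t$, that is, $L\subset L^{(t)}$. Thus $\Gamma(L,t)$ is compact and closed under products, so it is a group. It contains $(\bu;\Omega)$ whenever the $u_i$ lie in $L$ and $\Omega^{-1}$ has entries in $\PP^{-t}$. By the row operation above, this applies to (\ref{Om}) if, for some $r\leq t$,
\begin{equation}\label{mem}
u,u'\in L,\qquad \nu(\la)=-r,\qquad \s,\s'\in\PP^r,\qquad 1+z\in\OO_D^*.
\end{equation}

\begin{dfn}
Let $r\leq t$. The \emph{rotations of $L$ of level $r$} are the following elements of $\Gamma(L,t)$:
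\begin{enumerate}
\item[(A)] the maps $(s;\s)$ with $s\in L$ and $\nu(\s)=r$;
\item[(B)] the maps $(u,u';\Omega)$ that satisfy (\ref{mem}) and have $\s,\s'\in\PP^{r+1}$.
\end{enumerate}
\end{dfn}

\begin{remark}\label{rankone}
Let $s\in L$ be primitive, and let $1\neq\phi\in\U$ satisfy $(\phi-1)V\subset Ds$. The fixed space of $\phi$ is $s^\perp$, so $\phi(x)=x-h(x,s)\s^{-1}s$ for some $\s\in D^*$. Invariance of $q$ forces $\s\in q(s)$. Since $h(L^{(t)},s)=\PP^t$, we have $\phi\in\Gamma(L,t)$ if and only if $\nu(\s)\leq t$. Thus the non-trivial elements of $\Gamma(L,t)$ that move vectors only along $Ds$ are of type (A). Together with the identity they have spinor image $H_{\eta(s)-t}(s)$, by Lemma \ref{line}.
\end{remark}

\begin{lemma}\label{pivot}
Assume that $\La$ is full and that every $L_t$ is a lattice. Let $1\neq\phi\in\U(\La,M)$, put $B(x,y)=h(x,y-\phi y)$, and let $t$ be the least valuation of $B$ on $\La\times\La$. There is a rotation $\psi$ of $L_t$, of level $t$, such that $\phi'=\psi^{-1}\phi$ has a larger fixed space than $\phi$ and $(\phi'-1)\La\subset L_t$.
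\end{lemma}

\begin{proof}
Write $u_x=x-\phi x$. As $\phi$ preserves $q$ and $h$,
$$B(x,x)\in q(u_x),\qquad B(x,y)-\overline{B(y,x)}=h(u_x,u_y).$$
The first relation and the choice of $t$ show that $u_x\in L_t$ for all $x\in\La$.

If $\nu\big(B(x_1,x_1)\big)=t$ for some $x_1\in\La$, select this one vector. If not, select $x_1,x_2\in\La$ with $\nu\big(B(x_1,x_2)\big)=t$. Expanding $B(x_1+x_2,x_1+x_2)$ then shows that $\nu\big(B(x_2,x_1)\big)=t$ as well. The vectors $u_{x_i}$ and the matrix $\Omega=\big(B(x_i,x_j)\big)$ define a rotation $\psi$ of $L_t$ of level $t$, of type (A) in the first case and (B) in the second.

By construction $\psi x_i=x_i-u_{x_i}=\phi x_i$. A vector fixed by $\phi$ is orthogonal to every $u_x$, so it is fixed by $\psi$. Therefore $\phi'$ fixes all these vectors and also $x_1$, which $\phi$ does not fix. Finally, if $x\in\La$, then $\phi x\in\La+L_t\subset L_t^{(t)}$, whence
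$$\phi'x-x=(\psi^{-1}-1)\phi x-u_x\in L_t.\qedhere$$
\end{proof}

\begin{cor}\label{gen}
If $L$ is $t$-even, then $\Gamma(L,t)$ is generated by the rotations of $L$ of levels $r\leq t$.
\end{cor}

\begin{proof}
Take $\La=L^{(t)}$ and $M=L$. Since $M\subset\La$, we have $h(L_{t'},L_{t'})\subset\PP^{t'}$ for all $t'$, so these sets are lattices. Repeated use of Lemma \ref{pivot} writes any element of $\Gamma(L,t)$ as a product of rotations of lattices $L_{t'}$, of level $t'$, with $t'\geq t$. By duality $L_{t'}\subset\PP^{t'-t}L$. The substitution $P=\varpi^{t-t'}$ turns such a rotation into a rotation of $L$ of level $2t-t'\le t$.
\end{proof}

\section{Proof of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem \ref{fact}]
The lattices $L_t$ decrease as $t$ grows. Suppose that $(\phi-1)\La\subset L_{t+1}$ and $\psi\in\Gamma_t$. Then $\phi\La\subset\La+L_t\subset L_t^{(t)}$, so $(\psi\phi-1)\La\subset L_t$. By descending induction, $\Gamma_a\cdots\Gamma_b\subset\U(\La,M)$.

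Conversely, let $\phi\in\U(\La,M)$, and suppose first that $\La$ is full. In Lemma \ref{pivot}, the inclusion $(\phi'-1)\La\subset L_t$ shows that $\phi'\in\U(\La,M)$ and that the integer attached to $\phi'$ is at least $t$. After at most $n$ steps we reach the identity, and the factors appear in the required order.

If $\La$ is not full, then $\phi\in\U(\La+\pi^cM,M)$ for large $c$. The sets $L'_t$ attached to this new pair are sublattices of the $L_t$, so $\Gamma(L_t',t)\subset\Gamma_t$ and the previous case applies.
\end{proof}

The main computation is the next proposition. With Theorem \ref{level} in mind, we allow any basis with the following property:
\begin{itemize}
\item[($*$)] if $i\ne j$, $h_{ij}\neq0$ and $\eta_i,\eta_j$ are odd, then, after exchanging $i$ and $j$ if necessary, $\eta_i\leq\eta_j$ and $\nu(h_{ij})<\ell(e_i)+(\eta_i+\eta_j)/2$.
\end{itemize}
A Jordan basis has this property, because $\nu(h_{ij})<\nu(h_{ii})=\ell(e_i)+\eta_i$.

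\begin{prop}\label{even}
Let $L$ be $t$-even. The spinor image $H$ of $\Gamma(L,t)$ is the group (\ref{F}), computed from any basis of $L$ with property $(*)$.
\end{prop}

\begin{proof}
Put $H'=G_{\delta/2}\prod_iH_{m_i}(e_i)$, and choose $\tau_i\in q(e_i)$ with $\nu(\tau_i)=\eta_i$. By Remark \ref{rankone}, $H$ contains each $H_{m_i}(e_i)$, and the case $n=1$ is settled. Assume $n\geq2$.

\medskip
\noindent\textbf{Step 1: $G_{\delta/2}\subset H$.} Some primitive $s\in L$ has $h(s,s)\neq0$, for otherwise every value of $h$ would be fixed by the involution. By Remark \ref{rankone} and Table \ref{tab}, $H$ contains $G_a$ for large $a$. Suppose that $G_{\delta/2}\not\subset H$, and let $a\geq\delta/2$ be the largest integer with $G_a\not\subset H$. Fix a pair $i\neq j$ at which $\delta$ is attained, and put
$$\alpha=\nu(h_{ij})-r,\qquad \beta=\eta_i+\eta_j-2r,$$
where $r$ is the least integer for which $\min\{\alpha,\beta\}\leq2a$. Then $r\leq t$, $\alpha\geq2a$ and $\beta\geq2a-1$.

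If $\beta\leq2a$, then $m_i+m_j\leq2a$. An even $\eta_i$ would give $H\supset G_{m_i/2}\supset G_a$, and likewise for $\eta_j$. So both are odd and $\beta=2a$.

Suppose that $\alpha=\beta=2a$. Then $\nu(h_{ij})=a+(\eta_i+\eta_j)/2$. With the indices ordered as in ($*$), we get $m_i\leq a<\ell(e_i)$. Writing $E=E_{e_i}$, Lemma \ref{line} gives $G_a\cap N(E^*)\subset H$ and $G_{a+1}N(E^*)=k^*$. Since $G_{a+1}\subset H$, this implies $G_a\subset H$, a contradiction.

So one of $\alpha,\beta$ equals $2a$ and the other is larger. In (\ref{Om}) take $u=e_i$, $u'=e_j$, $\s=\tau_i$, $\s'=\tau_j$, and let $\la$ run over the elements of valuation $-r$. The two terms of $z$ in (\ref{z}) have valuations $\alpha$ and $\beta$. By (\ref{mem}), $N(1+z)\in H$ whenever $1+z$ is a unit. If $\alpha=2a$, then $z$ runs over all non-zero classes of $\PP^{2a}/\PP^{2a+1}$. By (\ref{sq}), the same holds if $\beta=2a$ and the residue characteristic is 2. In both cases the norms $N(1+z)$ and $G_{a+1}$ generate $G_a$, a contradiction.

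There remains the case where $\beta=2a$ and the residue characteristic is odd. Then $a=0$, because $G_1=k^{*2}$. By (\ref{sq}), the residues of $1+z$ are $1+c\epsilon^2$, with $c\neq0$ fixed and $\epsilon\neq0$ arbitrary. Let $\xi$ be a non-square in the residue field of $D$. The conic $\xi y^2=1+c\epsilon^2$ has at least 8 affine points. At most two of them have $y=0$, and none has $\epsilon=0$. So some $1+z$ has a non-square residue, and its norm is a non-square unit. Again $G_0\subset H$, a contradiction. We have proved that $H'\subset H$.

\medskip
For the other inclusion we examine the generators in Corollary \ref{gen}. For $x=\sum\la_ie_i\in L$, write $x_i=\la_ie_i$ and
$$\tau_i(x)=\la_i\tau_i\bar\la_i,\qquad \tau(x)=\sum_i\tau_i(x)+\sum_{i<j}h(x_i,x_j)\in q(x).$$
Here $\tau_i(x)\in\PP^{t+m_i}$ has the largest valuation in $q(x_i)$, and the terms of the second sum lie in $\PP^{t+\delta}$.

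\medskip
\noindent\textbf{Step 2: the case $\delta=0$.} By Step 1, $H$ is $G_0$ or $k^*$. Rotations of type (B) have spinor norm in $G_0$. Hence $H=k^*$ if and only if there is a rotation $(s;\s)$ of type (A) and odd level. Since $\s\in k+\tau(s)$ and $\tau(s)\in\PP^t$, such a rotation exists if and only if $t$ is odd and $\nu\big(\tau(s)\big)=t$ for some $s\in L$. The last condition requires that some $\eta_i$, or some $\nu(h_{ij})$ with $i\neq j$, be equal to $t$. This is also sufficient, as one sees from $s=e_i$, $e_j$, $e_i+e_j$. If $t$ is odd and $\eta_i=t$, then $H'=k^*$ by Lemma \ref{line}. So $H$ is given by (\ref{F}).

\medskip
\noindent\textbf{Step 3: type (A), for $\delta>0$.} Let $(s;\s)$ have level $r$, and write $\s=c+\tau(s)$ with $c\in k$. Then $\nu(c)\geq r$. We use that $N(1+\PP^\delta)\subset H'$, by (\ref{norms}). By Remark \ref{rankone}, we also have $N\big(c+\tau_i(s)\big)\in H'$ whenever $c+\tau_i(s)$ has valuation $r$.

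If $\nu(c)=r$, the inequalities $m_i+m_j\geq\delta$ give
$$c^{-1}\s\equiv\prod_i\big(1+c^{-1}\tau_i(s)\big)\pmod{\PP^\delta}.$$
The left side is a unit, so every factor is a unit, and $N(\s)\in H'$.

If $\nu(c)>r$, then $\nu\big(\tau_i(s)\big)=r$ for some $i$. This forces $m_i=0$, so $m_j\geq\delta$ for $j\neq i$. Hence $\s\equiv c+\tau_i(s)\pmod{\PP^{r+\delta}}$, and again $N(\s)\in H'$.

\medskip
\noindent\textbf{Step 4: type (B), for $\delta>0$.} Let $(u,u';\Omega)$ have level $r$. We claim that every $\tau_i(u)$ lies in $\PP^{r+1}$. If $\nu\big(\tau_i(u)\big)=r$, then $m_i=0$ and all other terms of $\tau(u)$ lie in $\PP^{r+1}$. As $\s\in\PP^{r+1}$, the coset $q(u_i)=k+\tau_i(u)$ would meet $\PP^{r+1}$. This contradicts the maximality of $\nu\big(\tau_i(u)\big)$. The same argument applies to $u'$.

Replacing $\s$ by $\tau(u)$ therefore gives another rotation of type (B). The replacement changes $\Omega$, and hence $\Omega^{-1}$, by a matrix of rank at most one. By Remark \ref{rankone}, the quotient of the two rotations is trivial or of type (A). In view of Step 3 we may assume $\s=\tau(u)$, and similarly $\s'=\tau(u')$. Expanding (\ref{z}), we get
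$$z\equiv\sum_iz_i\pmod{\PP^\delta},\qquad z_i=h(u_i',u_i)\bar\la-\tau_i(u')\,\la\,\tau_i(u)\,\bar\la.$$
Put $\rho_i=\frac12\big[\nu(\tau_i(u))+\nu(\tau_i(u'))\big]-r$, so that $\rho_i\geq\max\{1,m_i\}$. The second term of $z_i$ has valuation $2\rho_i$. The first has valuation at least $\rho_i$, since $\nu(h_{ii})\geq\eta_i$. Thus $z_i\in\PP$ and $z_iz_j\in\PP^\delta$ for $i\neq j$, and
$$1+z\equiv\prod_i(1+z_i)\pmod{\PP^\delta}.$$
Now $N(1+z_i)$ represents the spinor norm of the rotation (\ref{Om}) built from $u_i$, $u_i'$, $\tau_i(u)$, $\tau_i(u')$ and $\la$. This rotation lies in $\Gamma(L,t)$ and moves vectors only along $De_i$. So $N(1+z_i)\in H_{m_i}(e_i)$ by Remark \ref{rankone}, and $N(1+z)\in H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L_t$ is not closed under addition. Then there are $u,u'\in L_t$ with $\nu\big(h(u,u')\big)<t$. Choose $\s\in q(u)$ and $\s'\in q(u')$ in $\PP^t$, and let $\rho\in D$ have valuation $t-1$ or $t$. The map
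$$\la\longmapsto(\rho-\s'-\la\s\bar\la)\,h(u,u')^{-1}$$
is a contraction of $\OO_D$. If $\la$ is its fixed point and $s=\la u+u'$, then $\rho\in q(s)$. Since $s\in M$ and $h(\La,s)\subset\PP^t$, we have $(s;\rho)\in\U(\La,M)$. The elements $N(\rho)$ meet every square class, so $H(\La,M)=k^*$.

Otherwise every $L_t$ is a lattice. It is full because it contains $\pi^cM$ for large $c$. The formula follows from Theorem \ref{fact} and Proposition \ref{even}.

By Table \ref{tab}, the result is a product of groups of the form $C$ or $C\cap N(E^*)$, where $C$ belongs to the chain $k^*\supset G_0\supset G_1\supset\cdots\supset G_\infty$. Take a factor for which $C$ is largest. It has index at most 2 in $C$, so the product equals either this factor or $C$.
\end{proof}

\begin{remark}\label{range}
We have $L_t=M$ for small $t$, and $\PP L_t\subset L_{t+1}\subset L_t$. If $L_t$ is a lattice, then $L_{t+1}$ is cut out in $L_t/\PP L_t$ by linear equations and by the vanishing of $q$ modulo $\PP^{t+1}$. The latter is a hermitian form for even $t$ and a quadratic form for odd $t$. So the chain is computed step by step over the residue field.

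If $L_{t+1}=M$, then $\Gamma_t\subset\Gamma_{t+1}$. If $L_t\subset\PP M$, then $L_t\subset\PP L_{t-2}$ and $\Gamma_t\subset\Gamma_{t-2}$. Hence one may start at the last $t$ with $L_t=M$, and stop as soon as $L_t$ lies in $\PP M$ or fails to be a lattice. This happens whenever $\La$ spans a non-degenerate subspace. Indeed, if all $L_t$ are lattices, the zeros of $q$ in $M\cap\La^\perp$ form the module $\bigcap_tL_t$. Then $\La^\perp$ contains no hyperbolic plane, so $\bigcap_tL_t=0$, and compactness applies. In any case the product stabilizes, as each $F(L_t,t)$ has finite index.
\end{remark}

\begin{proof}[Proof of Theorem \ref{level}]
Let $M=\PP^f\La$. Since $M\subset\La$, every $L_t$ is a lattice. It consists of the vectors with $\eta\geq t$ in $\bigoplus_i\PP^{a_i}e_i$, where $a_i=\max\{f,t-s_i\}$. Put
$$\psi_i(t)=\max\{2a_i-t,-\eta_i\},\qquad b_i=\lceil(t+\psi_i(t))/2\rceil,\qquad L_t'=\bigoplus_i\PP^{b_i}e_i.$$
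Thus $b_i$ is the least integer with $\varpi^{b_i}e_i\in L_t$, and $L_t'\subset L_t$. The basis $\varpi^{b_i}e_i$ has property ($*$). Indeed, the second inequality in ($*$) is unchanged by rescaling, and the first is preserved because $a_i=a_j$ within a block.

Say that $i$ is \emph{raised} at $t$ if $b_i>a_i$, that is, if $2a_i-t<-\eta_i$. Note that
$$2a_i-t=f-s_i+|t-s_i-f|.$$
So a raised index has $\eta_i<s_i\leq\nu(h_{ii})$, and $\eta_i$ is odd by Lemma \ref{line}. It also satisfies $\psi_i(t-1)=\psi_i(t)=-\eta_i$.

If at most one index is raised at $t$, then $L_t'=L_t$. If two are raised, let $t'$ be the odd one of $t-1$ and $t$. In $(L'_{t'},t')$ both indices have $m=0$, so $F(L'_{t'},t')=k^*$ by Lemma \ref{line}. In either case, Theorem \ref{fact} and Proposition \ref{even} give
\begin{equation}\label{prod}
H(\La,M)=\prod_tF(L_t',t).
\end{equation}

The invariants of $(L_t',t)$ are $\eta_i+2b_i-t$ and $\nu(h_{ij})+b_i+b_j-t$. We claim that
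\begin{equation}\label{min}
\min_t\,(b_i+b_j-t)=-w_{ij}
\end{equation}
for all $i$ and $j$, where $w_{ii}=p_i$. The sum $\psi_i+\psi_j$ is bounded below by each of $-p_i-p_j$, $2(f-s_i)$ and $2(f-s_j)$. The function $\psi_i$ equals $-p_i$ on an interval of integers centered at $s_i+f$. If the intervals for $i$ and $j$ meet, the first bound is attained. If they do not, and $s_i<s_j$, the second bound is attained at the right end of the interval for $i$. Hence $\min_t\lceil(\psi_i+\psi_j)/2\rceil=-w_{ij}$.

Next, $b_i+b_j-t\geq\lceil(\psi_i+\psi_j)/2\rceil$, with equality unless $t+\psi_i$ and $t+\psi_j$ are both odd. In that event both indices are raised and $t$ is even. At $t-1$ we then have the same values of $\psi_i,\psi_j$, and equality holds. This proves (\ref{min}). So (\ref{prod}) contains the group in the statement, and equals it unless the first line of (\ref{F}) occurs.

In a block $\{i,j\}$ of size 2 we have $\nu(h_{ij})+b_i+b_j-t\geq f+|t-s_i-f|$. So the first line of (\ref{F}) can occur only if $f=0$ and $t=s_i$ is odd. Conversely, let $f=0$, let $s_i$ be odd in such a block, and assume $\eta_i\leq\eta_j$. If $\eta_i\geq s_i$, that line does occur at $t=s_i$. If $\eta_i<s_i$, then $w_{ij}\geq p_i=\eta_i$, so $\delta_0\leq s_i-\eta_i<\ell(e_i)$. Lemma \ref{line} then gives $G_{\delta_0/2}H_0(e_i)=k^*$.
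\end{proof}

\section{Algorithm for arbitrary orders and proof of Theorem 4}\label{alg}

In this section $[k:\Q_2]=d$, and $x\mapsto x^*$ is the adjoint involution of $\mathrm{End}_D(V)$, so $\U=\{\phi:\phi^*\phi=1\}$. By a \emph{$*$-ring} we mean a compact open subring of $\mathrm{End}_D(V)$ that is stable under $*$. It need not contain 1. It is a $\Z_2$-module of rank $4n^2d$. For a $*$-ring $X$, put
$$X^+=\{x+x^*:x\in X\},\qquad \U[X]=\U\cap(1+X).$$
We call $X$ \emph{even} if $x^*x\in X^+$ for all $x\in X$. The group in Theorem \ref{orders} is $\Gamma=\U[R]$, where $R$ is the $*$-ring of all $x$ with $x\La_i+x^*\La_i\subset M_i$ for every $i$.

We lift approximate isometries by means of the following identity, which is checked by expansion. If $\phi^*\phi=1+z+z^*$ and $z^*z=w+w^*$, then
\begin{equation}\label{newton}
\phi_1=\phi(1-z),\quad z_1=z^*z^2-z^2-w\qquad\text{satisfy}\qquad\phi_1^*\phi_1=1+z_1+z_1^*.
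\end{equation}

\begin{lemma}\label{core}
For a $*$-ring $X$, put $X'=\{x\in X:x^*x,\ xx^*\in X^+\}$. Then $X'$ is a $*$-ring defined by additive conditions, and $\U[X']=\U[X]$. After at most $4n^2d$ repetitions this operation gives an even $*$-ring $X^{\mathrm{ev}}$.
\end{lemma}

\begin{proof}
The maps $x\mapsto x^*x$ and $x\mapsto xx^*$ are additive modulo $X^+$. Since $y^*X^+y\subset X^+$ for $y\in X$, the set $X'$ is closed under products. If $1+x\in\U$, then $x^*x=xx^*=-(x+x^*)$, so $\U[X']=\U[X]$. The ring $2X$ is even, so every iterate contains it. This bounds the number of steps.
\end{proof}

\begin{lemma}\label{sylow}
Every even $*$-ring $X$ contains an explicit $*$-ring $X_1$ whose powers tend to 0, and such that $\U[X_1]$ has odd index in $\U[X]$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobson radical of $X$. Its powers tend to 0, and $S=X/J$ is a finite semisimple $\mathbb F_2$-algebra. If $S=0$, take $X_1=X$. Otherwise lift its identity to $x\in X$. Then $\varepsilon=\lim_m(x^*x)^{m!}$ is an idempotent that lifts the identity, and $\varepsilon^*=\varepsilon$. As $X$ is even, $\varepsilon=\varepsilon^*\varepsilon=c+c^*$ for some $c\in\varepsilon X\varepsilon$. Let $c_0\in S$ be the image of $c$, and put
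$$O=\{a\in S\;:\;a^*c_0a-c_0=b-b^*\text{ for some }b\in S\}.$$

The image $I$ of $\U[X]$ in $S^*$ contains $O$. To see this, lift $a$ and $b$ to $\varepsilon X\varepsilon$. Then $z=a^*ca-c-b+b^*$ lies in $\varepsilon J\varepsilon$, and $\phi=a+1-\varepsilon$ satisfies $\phi^*\phi=1+z+z^*$. Iterate (\ref{newton}) with $w=z^*cz$. If $z\in\varepsilon J^m\varepsilon$, then $z_1\in\varepsilon J^{2m}\varepsilon$. So the process converges to an element of $\U[X]$ with image $a$.

The group $O$ is a product over the $*$-orbits of simple factors of $S$. Two exchanged factors give a general linear group. A factor whose center is moved by $*$ gives a unitary group. On any other factor, $*$ is adjoint to a form $\langle\ ,\ \rangle$, and we get the full orthogonal group of the non-singular quadratic form $\langle v,c_0v\rangle$. In characteristic 2, each of these groups contains a unipotent element with a single Jordan block. For unitary and orthogonal groups of dimension 2, take a transvection. In higher dimension, take such an element $a'$ on the orthogonal complement $W$ of a hyperbolic plane, and compose it with an Eichler transformation defined by a vector of $W$ outside $(a'-1)W$.

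Let $a\in O$ be of this kind in every factor. It stabilizes exactly one complete flag in each simple $S$-module. Let $\mathfrak n\subset S$ consist of the elements that are strictly triangular for these flags. Then $1+\mathfrak n$ is the only Sylow 2-subgroup of $S^*$ that contains $a$. Since $a^*=a^{-1}$, it follows that $\mathfrak n^*=\mathfrak n$. Since $a\in I$, it follows that $I\cap(1+\mathfrak n)$ is a Sylow 2-subgroup of $I$. Take for $X_1$ the preimage of $\mathfrak n$.
\end{proof}

\begin{lemma}\label{lift}
Let $Y$ be an even $*$-ring whose powers tend to 0. For $j\geq1$, the set
$$\mathfrak l_j=\{y\in Y^j\;:\;y+y^*+y^*y\in(Y^{j+1})^+\}$$
is defined by an additive condition. For $y\in\mathfrak l_j$, iteration of (\ref{newton}) starting from $1+y$ gives an isometry $\phi_y\equiv1+y\pmod{Y^{j+1}}$. As $y$ runs over a $\Z_2$-basis of $\mathfrak l_j$, the $\phi_y$ generate $\U[Y^j]/\U[Y^{j+1}]$.
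\end{lemma}

\begin{proof}
On $Y^j$, the map $y\mapsto y^*y$ is additive modulo $(Y^{2j})^+$, which proves the first assertion. Let $m\geq2$. For $y\in Y$ and $v\in Y^{m-1}$ we have $(yv)^*(yv)\in v^*Y^+v\subset(Y^{2m-1})^+$. By additivity, $z^*z\in(Y^{2m-1})^+$ for every $z\in Y^m$. So in (\ref{newton}) we can choose $w\in Y^{2m-1}$, and then $z_1\in Y^{2m-1}\subset Y^{m+1}$. Starting with $z\in Y^{j+1}$, the iteration converges as stated. Finally, $\phi\mapsto\phi-1$ defines a homomorphism $\U[Y^j]\to\mathfrak l_j/Y^{j+1}$ with kernel $\U[Y^{j+1}]$, and it sends $\phi_y$ to $y$.
\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item Compute $X=R^{\mathrm{ev}}$ by Lemma \ref{core}.
\item Compute $X_1$ by Lemma \ref{sylow}, and put $Y=X_1^{\mathrm{ev}}$.
\item For $1\leq j<n(\nu(4)+1)$, compute a $\Z_2$-basis of $\mathfrak l_j$.
\item Return the isometries $\phi_y$ attached to these bases.
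\end{enumerate}

\begin{proof}[Proof of Theorem \ref{orders}]
The group $\U[Y]$ has odd index in $\Gamma$, so it has the same image in the 2-group $k^*/k^{*2}$. Put $\tilde\La=\OO_D\La_1$ and $f=\nu(4)+1$. The ring $Y$ acts nilpotently on the $n$-dimensional space $\tilde\La/\PP\tilde\La$. Hence $\U[Y^{nf}]\subset\U(\tilde\La,\PP^f\tilde\La)$.

Apply Theorem \ref{level} to $\tilde\La$. When $\eta_i$ is finite we have $\eta_i-p_i\geq f-\ell(e_i)>\nu(2)$, by Lemma \ref{line}. It follows that $\delta_f\geq f$ and that every $H_{\eta_i-p_i}(e_i)$ lies in $G_{f/2}$. But $G_{f/2}=(1+4\pi\OO_k)k^{*2}=k^{*2}$. So $\theta$ is trivial on $\U[Y^{nf}]$. By Lemma \ref{lift}, the spinor norms of the returned isometries generate $\theta(\Gamma)$. There are $4n^2d$ of them for each $j$.
\end{proof}

\begin{remark}
A finite approximation of $\phi_y$ suffices to find its spinor norm. Let $x$ belong to an orthogonal basis of $V$. One of the two elements $h(x,x\mp\phi_y x)$ has valuation at most $\nu\big(2h(x,x)\big)$, and it defines a simple rotation taking $x$ to $\pm\phi_y x$. Going through the basis factors $\phi_y$ into at most $2n$ simple rotations, with a bounded loss of precision.
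\end{remark}

\begin{remark}\label{odd}
The case of odd residue characteristic $p$ is much easier. Let $J$ be the radical of $R$. The group $\U[J]$ is pro-$p$, so it has trivial spinor norm. With $w=z^*z/2$, formula (\ref{newton}) lifts every element of the finite unitary group of $R/J$, and it is enough to lift a set of generators.
\end{remark}

\section{Examples}\label{ex}

\begin{enumerate}
\item Let $\La=\langle a_1\rangle\perp\cdots\perp\langle a_n\rangle$ and $f=0$. By Theorem \ref{level}, $H(\La,\La)=k^*$ unless all the fields $E_{e_i}$ are isomorphic to a single field $E$. If $E$ is unramified, we get $G_0$. If $E$ is ramified with break $\ell$, put $\mu=\min_{i\neq j}|\nu(a_i)-\nu(a_j)|$. Then $\delta_0=\max\{0,\mu-2\ell\}$, so we get $N(E^*)$ for $\mu>4\ell$ and $k^*$ otherwise. Over $\Q_2$ we have $\ell=1$ or $2$, and $\mu$ is even. The two conditions become $\mu\geq\nu(8)$ and $\mu>\nu(16)$, in agreement with the computer search in \cite{AQ}.

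\item Take the rational quaternion algebra with $i^2=2$ and $j^2=5$, and the lattice $\La=\langle i\rangle\perp\langle2^ci\rangle$ with $c\geq1$. We add a full level structure modulo $\PP^f$ at 2. As shown in \cite[\S 6]{AQ}, classes and spinor genera coincide, and the places other than 2 leave $\Q(\sqrt2)$ as the largest possible spinor class field. At 2 we have $E=\Q_2(\sqrt2)$ and $\ell=2$, and Theorem \ref{level} gives
$$H(\La_2,\PP^f\La_2)=G_{\max\{c+f-2,\,0\}}\,H_{\max\{f-2,\,0\}}(e_1).$$
This group lies in $N(E^*)$ exactly when $c+f\geq5$. So the class number at level $\PP^f$ is 2 if $c+f\geq5$, and 1 otherwise.

\item For the same lattice over $\Q_2$, consider the representations of $\OO_De_2$ that are congruent to the inclusion modulo $M=\PP^f\La_2$, with $f\geq2$. Each $L_t$ is a lattice spanned by multiples of $e_1$ and $e_2$. Its invariants are
$$m_1=\max\{2f-1-t,\ \epsilon_t\},\qquad m_2=f-2+|t-2c-1-f|,$$
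where $\epsilon_t$ is 0 for odd $t$ and 1 for even $t$. Theorem \ref{main} gives
$$H(\OO_De_2,M)=N(E^*)\,G_{\max\{f/2-1,\ f-c-2\}}.$$
This is a proper subgroup of $\Q_2^*$ exactly when $f\geq\min\{7,c+5\}$. The congruence thus creates a spinor obstruction that is absent at lower levels.

\item Let $k$ have characteristic 0, and let $e_1,\dots,e_n$ be an orthogonal basis for which the $a_i=h(e_i,e_i)$ have norms in distinct square classes. Put $\La_0=\bigoplus\OO_ke_i$, $\tilde\La=\OO_D\La_0$, and $\La_c=\La_0+\pi^c\tilde\La$ for $c\geq1$. The last lattice is free over the order $\OO_k+\pi^c\OO_D$.

An isometry that stabilizes $\La_0$ preserves the $k$-bilinear form $\xi\circ h$ on it, for every $k$-linear map $\xi:D\to k$. Choose $\xi_0$ that vanishes on no $a_i$. The isometry then commutes with all the matrices $\mathrm{diag}\big(\xi(a_i)/\xi_0(a_i)\big)$. As no two of the $a_i$ are proportional, it is diagonal, with entries $\pm1$. The stabilizers of the $\La_c$ decrease to this finite group, and $\theta$ is locally constant. By compactness, for large $c$,
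$$H(\La_c,\La_c)=\langle N(a_1),\dots,N(a_n)\rangle k^{*2}.$$
Every square class except $-k^{*2}$ contains the norm of a pure quaternion. So every group between $k^{*2}$ and $k^*$, other than $\pm k^{*2}$, arises in this way.

\item In the last example take $n=3$, $v=e_1+e_2+e_3$, and let $W\subset\La_0$ be defined by the equation $x_3=x_1+x_2$. Put
$$\La_c'=\La_0+\pi^c\OO_k\varpi v+\pi^{2c}\tilde\La,\qquad M_c=\La_0+\pi^c\varpi W+\pi^{2c}\tilde\La.$$
An element $\phi$ of $\U(\La_c',M_c)$ stabilizes $\La_c$, and $\varpi(\phi v-v)\in k\La_0+\varpi W+\pi^c\tilde\La$. As $c$ grows, every limit point of such elements is a sign change with $\phi v-v\in W$. There are three of these: the identity, and the changes of sign on $\{e_1,e_3\}$ and on $\{e_2,e_3\}$. All three lie in every $\U(\La_c',M_c)$. So for large $c$, the set $H(\La_c',M_c)$ consists of the classes of $1$, $N(a_1a_3)$ and $N(a_2a_3)$. It is not a group, and the maximality of $\OO_D$ cannot be dropped from Theorem \ref{main}.
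\end{enumerate}

\end{document}
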